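\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bF}{\overline{F}}
\newcommand{\bG}{\overline{G}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\E}{E}

\title{An Elementary Proof of the Asymptotic Normality\\ of the Extended Pareto Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beirlant, Joossens and Segers showed that their estimators for the extended Pareto model are asymptotically normal and unbiased as soon as the second-order parameter is estimated consistently. Their proof rests on a functional central limit theorem. We give a short proof under the same assumptions. An exact identity expresses the estimators through integrals of bounded functions against the empirical survival function of the log-excesses, and the variance of the binomial distribution is enough to control such integrals. No empirical process theory is needed, and the underlying distribution may have atoms.
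\end{abstract}

\section{Introduction}

Relative excesses of a heavy-tailed variable over a high threshold are approximately Pareto distributed, and fitting that model leads to the estimator of \citet{Hill75}. When the threshold is lowered, the approximation error turns into a bias. \citet{BJS09}, henceforth BJS, absorbed the leading term of this error into a larger model, the extended Pareto distribution (EPD), and found closed-form estimators for its parameters. Their main result, Theorem~3.1, states that these estimators have a centered normal limit even when the Hill estimator does not. The second-order parameter $\rho$ may be replaced by any consistent estimator.

This last feature causes the technical difficulty. The estimators involve an empirical moment whose exponent is random, depends on the data in an unspecified way, and converges at no particular rate. BJS therefore treat the empirical moments as a process indexed by the exponent, and prove its weak convergence using Glivenko--Cantelli and Donsker theorems.

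Our purpose is to prove the same theorem by elementary means. We use three observations. First, the statistic that drives the estimators is \emph{exactly} the integral of a bounded random kernel against the centered empirical survival function of the log-excesses. Second, by the binomial variance formula, this function is of the order $k^{-1/2}$ in $L^1$, with $k$ the number of excesses, so the kernel can be replaced by its uniform limit. Third, the limiting kernel is the derivative of a least-squares residual, so that a single variance gives both the bias cancellation and the covariance matrix.

Several ingredients have been used before. The representation by uniform order statistics is classical and is also the starting point of BJS. For the Hill estimator as an integral of a tail empirical distribution function, see \citet{dHR98}, and for averages of general functions of relative excesses, see \citet{Segers01}. The $L^1$ bound for an empirical distribution function is standard in the study of the Wasserstein distance \citep{dBGM99}.

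Closest in method is \citet{BDV19}. They condition on the threshold and use Wasserstein distances in place of tail empirical processes, with applications to the Hill, Weissman and probability weighted moment estimators. Our contribution is to reduce the EPD estimators, with their random exponent, to an estimate of this type, and to prove that estimate directly. Recently, \citet{Zhou26} analysed the EPD estimator of the extreme value index by Le Cam's third lemma, in which the bias is a covariance with a score function. That analysis keeps the working value of $\rho$ fixed and assumes a density satisfying a quadratic-mean condition. We obtain the covariance form of the bias by partial integration, without these assumptions.

Section~\ref{S:EPD} recalls the model and proves an inversion lemma. The estimators and the theorem are stated in Section~\ref{S:par}, and Section~\ref{S:compar} compares the two proofs. For completeness, Section~\ref{S:prob} recovers the results of BJS on tail probabilities. Appendix~\ref{A:aux} contains an auxiliary result on log-excesses, from which the theorems are deduced in Appendices~\ref{A:estim} and~\ref{A:tail}. Results of BJS are numbered as in the arXiv version; none of them is used in our proofs.

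\section{The Extended Pareto Distribution}
\label{S:EPD}

Write $\bF = 1 - F$. The EPD has survival function $\bG_{\gamma,\delta,\tau}(y) = \{y(1 + \delta - \delta y^\tau)\}^{-1/\gamma}$ for $y > 1$. It serves as a model for the relative excesses of distributions in the following class.

\begin{definition}
For $\tau < 0 < \gamma$, the class $\mathcal{F}(\gamma,\tau)$ consists of the distribution functions $F$ such that
\begin{equation}
\label{E:delta}
  \bF(x) = C x^{-1/\gamma}\{1 + \gamma^{-1}\delta(x)\}, \qquad x > 0,
\end{equation}
where $C > 0$, the function $\delta$ is eventually nonzero and of constant sign, and $|\delta|$ is regularly varying at infinity with index $\tau$. We put $\rho = \gamma\tau$.
\end{definition}

Since $\tau < 0$, we have $\delta(x) \to 0$, and the uniform convergence theorem \citep[Theorem~1.5.2]{BGT} states that
\begin{equation}
\label{E:UCT}
  \sup_{z \geq 1/2} \left| \frac{\delta(xz)}{\delta(x)} - z^\tau \right| \to 0, \qquad x \to \infty.
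\end{equation}
For $y > 1$, let $U(y) = \inf\{x : \bF(x) \leq 1/y\}$ and define $a(y)$ by $U(y) = (Cy)^\gamma\{1 + a(y)\}$. The next lemma is part of what BJS state, without proof, in and after their Lemma~2.4.

\begin{lemma}
\label{L:inv}
Let $F \in \mathcal{F}(\gamma,\tau)$. As $y \to \infty$,
\[
  y\bF(U(y)) = 1 + o\{|\delta(U(y))|\} \qquad \text{and} \qquad a(y) \sim \delta(U(y)).
\]
\end{lemma}

\begin{proof}
Put $x = U(y)$, which tends to infinity because $\bF$ is positive. We have $\bF(x) \leq 1/y \leq \bF(x-)$, and \eqref{E:UCT} gives $\delta(x-) \sim \delta(x)$. Hence
\[
  1 \leq \frac{1}{y\bF(x)} \leq \frac{\gamma + \delta(x-)}{\gamma + \delta(x)} = 1 + o\{|\delta(x)|\}.
\]
This is the first claim. By \eqref{E:delta}, it follows that
\[
  1 + a(y) = \left( \frac{1 + \gamma^{-1}\delta(x)}{y\bF(x)} \right)^{\gamma} = 1 + \delta(x) + o\{|\delta(x)|\}. \qedhere
\]
\end{proof}

\section{Parameter Estimation}
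\label{S:par}

Let $X_1, \ldots, X_n$ be independent with distribution function $F \in \mathcal{F}(\gamma,\tau)$ and with order statistics $X_{1:n} \leq \cdots \leq X_{n:n}$. The integers $k = k_n \in \{1, \ldots, n-1\}$ are assumed to satisfy
\begin{equation}
\label{E:k}
  k \to \infty, \qquad k/n \to 0, \qquad \sqrt{k}\,a(n/k) \to \lambda \in \RR.
\end{equation}
From here on, limits are taken as $n \to \infty$, and $\dto$ denotes weak convergence. Like BJS, we take $F(0) = 0$. This is no restriction: passing to $\max(X_j, 1)$ changes neither the tail of $F$ nor, with probability tending to one, the $k+1$ largest order statistics.

The threshold is $u_n = X_{n-k:n}$. Put $\delta_n = \delta(u_n)$, $Z_{k,n} = \sqrt{k}\{n\bF(u_n)/k - 1\}$, and
\[
  H_{k,n} = \frac{1}{k}\sum_{i=1}^k \log \frac{X_{n-k+i:n}}{u_n}, \qquad
  E_{k,n}(s) = \frac{1}{k}\sum_{i=1}^k \left( \frac{X_{n-k+i:n}}{u_n} \right)^s.
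\]
Given an estimator $\hat\rho_n$ of $\rho$, and with $c(r) = (1-2r)(1-r)^3 r^{-4}$, the EPD estimators are
\begin{align}
\label{E:deltakn}
  \hat\delta_{k,n} &= H_{k,n}\, c(\hat\rho_n) \left( E_{k,n}(\hat\rho_n/H_{k,n}) - \frac{1}{1 - \hat\rho_n} \right), \\
\label{E:gammakn}
  \hat\gamma_{k,n} &= H_{k,n} - \hat\delta_{k,n}\frac{\hat\rho_n}{1 - \hat\rho_n}.
\end{align}
They may be defined arbitrarily outside the event $\{\hat\rho_n < 0 < H_{k,n}\}$, whose probability will be seen to tend to one.

\begin{theorem}[BJS, Theorem~3.1]
\label{T:estim}
Suppose that $F \in \mathcal{F}(\gamma,\tau)$, that \eqref{E:k} holds, and that $\hat\rho_n = \rho + o_p(1)$. Then $\sqrt{k}\,\delta_n = \lambda + o_p(1)$ and
\[
  \Bigl( \sqrt{k}(\hat\gamma_{k,n} - \gamma),\ \sqrt{k}(\hat\delta_{k,n} - \delta_n),\ Z_{k,n} \Bigr) \dto N_3(0, \Sigma),
\]
where
\[
  \Sigma =
  \begin{pmatrix}
    \gamma^2 \frac{(1-\rho)^2}{\rho^2} & -\gamma^2 \frac{(1-2\rho)(1-\rho)}{\rho^3} & 0 \\[1ex]
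    -\gamma^2 \frac{(1-2\rho)(1-\rho)}{\rho^3} & \gamma^2 \frac{(1-2\rho)(1-\rho)^2}{\rho^4} & 0 \\[1ex]
    0 & 0 & 1
  \end{pmatrix}.
\]
\end{theorem}

The complete proof consists of Lemma~\ref{L:inv} and Appendices~\ref{A:aux} and~\ref{A:estim}. Its only outside inputs are \eqref{E:UCT}, two textbook facts on uniform order statistics, and the central limit theorem for independent and identically distributed vectors.

\section{Comparison of Proofs}
\label{S:compar}

Both proofs start from \eqref{E:UCT} and the quantile transform. They then differ in three respects.

\begin{description}
\item[\it The bias.] BJS transfer the regular variation to the function $a$ and expand $H_{k,n}$ and $E_{k,n}(s)$ separately, the latter uniformly in $s$ and with a Glivenko--Cantelli theorem for the correction term. We insert \eqref{E:delta} once into the conditional survival function of the log-excesses. Both statistics are linear in the empirical survival function, so neither needs an expansion of its own.

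\item[\it The random exponent.] BJS use a Donsker theorem and the continuous mapping theorem on a space of continuous functions. We use the identity \eqref{E:exact} and the inequality $|\int gh| \leq \|g\|_\infty \|h\|_1$. Weak convergence occurs only in finite dimensions.

\item[\it The limit law.] BJS obtain $\Sigma$ by transforming a correlated normal pair. In our coordinates $H_{k,n}$, $\hat\delta_{k,n}$ and $Z_{k,n}$ are asymptotically independent. The constant $c(\rho)$ is, up to a factor $1-\rho$, the reciprocal of a residual variance, which explains why the bias cancels.
\end{description}

\section{Tail Probability Estimation}
\label{S:prob}

Let $p_n = \bF(x_n)$ and $d_n = k/(np_n)$. Consider estimators $\hat\gamma_n$, $\hat\delta_n$ and $\hat\tau_n$, put $\Gamma_{k,n} = \sqrt{k}(\hat\gamma_n - \gamma)$ and $\Delta_{k,n} = \sqrt{k}(\hat\delta_n - \delta_n)$, and suppose that
\begin{equation}
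\label{E:joint}
  \hat\tau_n = \tau + o_p(1), \qquad (\Gamma_{k,n}, \Delta_{k,n}, Z_{k,n}) \dto (\Gamma, \Delta, Z).
\end{equation}
By Theorem~\ref{T:estim}, this holds for the EPD estimators with $\hat\tau_n = \hat\rho_n/\hat\gamma_{k,n}$. The estimator of $p_n$ is $\hat p_n = (k/n)\,\bG_{\hat\gamma_n, \hat\delta_n, \hat\tau_n}(x_n/u_n)$. BJS treat the two cases below separately; in Appendix~\ref{A:tail} they follow from one expansion.

\begin{theorem}[BJS, Theorems~5.1 and~5.2]
\label{T:tail}
Suppose that $F \in \mathcal{F}(\gamma,\tau)$, that \eqref{E:k} and \eqref{E:joint} hold, and that $np_n/k \to q \in [0,1)$. If $q > 0$, then
\[
  \sqrt{k}\,(\hat p_n/p_n - 1) \dto -\gamma^{-1}\Gamma\log q - \gamma^{-1}\Delta(1 - q^{-\rho}) - Z.
\]
If $q = 0$ and $\log(np_n)/\sqrt{k} \to 0$, then $(\sqrt{k}/\log d_n)(\hat p_n/p_n - 1) \dto \gamma^{-1}\Gamma$.
\end{theorem}

\appendix

\section{Averages of Log-Excesses}
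\label{A:aux}

Let $\xi$ be a standard exponential variable, and let $\mathcal{L}$ be the class of continuously differentiable functions on $[0,\infty)$ with bounded derivative. Integrals and norms refer to $[0,\infty)$ with Lebesgue measure. Put $L_i = \gamma^{-1}\log(X_{n-k+i:n}/u_n)$ and, for $f \in \mathcal{L}$ and $t \geq 0$,
\[
  \GG_n f = \sqrt{k}\left( \frac{1}{k}\sum_{i=1}^k f(L_i) - \int f(t)e^{-t}\rmd t \right), \qquad
  \alpha_n(t) = \sqrt{k}\left( \frac{1}{k}\sum_{i=1}^k 1\{L_i > t\} - e^{-t} \right).
\]
Since $f(x) = f(0) + \int f'(t) 1\{x > t\}\rmd t$, we have, for every sample and all $f \in \mathcal{L}$ simultaneously,
\begin{equation}
\label{E:dual}
  \GG_n f = \int f'(t)\alpha_n(t)\rmd t, \qquad |\GG_n f| \leq \|f'\|_\infty \|\alpha_n\|_1.
\end{equation}

\begin{theorem}
\label{T:aux}
If $F \in \mathcal{F}(\gamma,\tau)$ and \eqref{E:k} holds, then $\sqrt{k}\,\delta_n = \lambda + o_p(1)$ and $\|\alpha_n\|_1 = O_p(1)$. Moreover, for $f_1, f_2 \in \mathcal{L}$,
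\[
  (\GG_n f_1, \GG_n f_2, Z_{k,n}) \dto (G_1, G_2, Z),
\]
where $Z$ is standard normal and independent of the normal vector $(G_1, G_2)$, and
\[
  \E[G_i] = \frac{\lambda(1-\rho)}{\gamma}\cov\{f_i(\xi), e^{\rho\xi}\}, \qquad
  \cov(G_i, G_j) = \cov\{f_i(\xi), f_j(\xi)\}.
\]
\end{theorem}

\begin{proof}
The claims concern only the law of the sample. We may thus take $X_j = U(1/V_j)$ with $V_1, \ldots, V_n$ independent and uniform on $(0,1)$, so that $X_j > x$ if and only if $V_j < \bF(x)$. With $V = V_{k+1:n}$ we have $u_n = U(1/V)$. We use two standard facts \citep[see][Chapter~1]{Reiss89}.
\begin{itemize}
\item[(a)] The $k$ ratios $V_j/V$ with $V_j < V$, listed in the order of their indices, are independent uniform variables, independent of $V$. We write them as $e^{-\xi_1}, \ldots, e^{-\xi_k}$.
\item[(b)] $V$ is distributed as $T_{k+1}/T_{n+1}$, where $T_m$ is the $m$th partial sum of independent standard exponential variables. As $k/n \to 0$, the central limit theorem gives $\sqrt{k}(nV/k - 1) \dto N(0,1)$.
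\end{itemize}

\textit{1. The threshold.}
Lemma~\ref{L:inv} shows that $U(y) \sim (Cy)^\gamma$ and $\sqrt{k}\,\delta(U(n/k)) \to \lambda$. By (b), $u_n/U(n/k) = 1 + o_p(1)$. Hence \eqref{E:UCT} at $x = U(n/k)$ yields
\begin{equation}
\label{E:unif}
  \sup_{t \geq 0} \bigl| \sqrt{k}\,\delta(u_n e^{\gamma t}) - \lambda e^{\rho t} \bigr| = o_p(1).
\end{equation}
In particular, $\sqrt{k}\,\delta_n = \lambda + o_p(1)$. Lemma~\ref{L:inv} at $y = 1/V$ now gives $\bF(u_n)/V = 1 + o_p(k^{-1/2})$, and so
\begin{equation}
\label{E:Z}
  Z_{k,n} = \sqrt{k}(nV/k - 1) + o_p(1).
\end{equation}
Put $\pi_n(t) = \bF(u_n e^{\gamma t})/V$. This depends on the sample only through $V$, and lies in $[0,1]$ because $\bF(u_n) \leq V$. By \eqref{E:delta} and \eqref{E:unif}, uniformly in $t \geq 0$,
\begin{equation}
\label{E:pi}
  e^t \pi_n(t) = \frac{\bF(u_n)}{V} \cdot \frac{\gamma + \delta(u_n e^{\gamma t})}{\gamma + \delta(u_n)}
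  = 1 + \frac{\lambda\gamma^{-1}(e^{\rho t} - 1) + o_p(1)}{\sqrt{k}}.
\end{equation}

\textit{2. The excesses.}
For $p \in [0,1]$, let $\beta_k(p) = k^{-1/2}\sum_{i=1}^k (1\{e^{-\xi_i} < p\} - p)$. The number of $i$ with $L_i > t$ equals the number of $j$ with $X_j > u_n e^{\gamma t}$, that is, with $V_j/V < \pi_n(t)$. Therefore
\begin{equation}
\label{E:split}
  \alpha_n(t) = \beta_k(\pi_n(t)) + \sqrt{k}\{\pi_n(t) - e^{-t}\}.
\end{equation}
The binomial variance formula gives $\E|\beta_k(p) - \beta_k(p')| \leq |p - p'|^{1/2}$. We apply this bound twice, the second time using (a) and \eqref{E:pi}:
\begin{align}
\label{E:bound}
  \E \int |\beta_k(e^{-t})| \rmd t &\leq \int e^{-t/2}\rmd t = 2, \\
  \E\left[ \int |\beta_k(\pi_n(t)) - \beta_k(e^{-t})| \rmd t \,\Bigm|\, V \right]
  &\leq \int e^{-t/2}\,|e^t\pi_n(t) - 1|^{1/2}\rmd t = o_p(1). \nonumber
\end{align}
By the conditional Markov inequality and bounded convergence, the integral inside the conditional expectation is itself $o_p(1)$. Together with \eqref{E:pi} and \eqref{E:split}, this shows that
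\begin{equation}
\label{E:L1}
  \int \bigl| \alpha_n(t) - \beta_k(e^{-t}) - \lambda\gamma^{-1}(e^{\rho t} - 1)e^{-t} \bigr| \rmd t = o_p(1).
\end{equation}
From \eqref{E:bound} and \eqref{E:L1} we get $\|\alpha_n\|_1 = O_p(1)$.

\textit{3. Joint convergence.}
For $f \in \mathcal{L}$, equations \eqref{E:dual} and \eqref{E:L1} give
\[
  \GG_n f = \frac{1}{\sqrt{k}}\sum_{i=1}^k \{f(\xi_i) - \E f(\xi)\}
  + \frac{\lambda}{\gamma}\int f'(t)(e^{\rho t} - 1)e^{-t}\rmd t + o_p(1).
\]
By partial integration, the last integral equals
\[
  \E[f(\xi)\{(1-\rho)e^{\rho\xi} - 1\}] = (1-\rho)\cov\{f(\xi), e^{\rho\xi}\}.
\]
The bivariate central limit theorem, together with (a), (b) and \eqref{E:Z}, completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T:estim}}
\label{A:estim}

We return to the original probability space, on which $\hat\rho_n$ is defined. The claim on $\delta_n$ is part of Theorem~\ref{T:aux}.

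\textit{1. An exact identity.}
With $\iota(t) = t$, we have $\sqrt{k}(H_{k,n} - \gamma) = \gamma\,\GG_n\iota = O_p(1)$. Hence $r_n = \gamma\hat\rho_n/H_{k,n}$ tends to $\rho$ in probability, and we may work on the event $\{\hat\rho_n < 0 < H_{k,n}\}$. There,
\[
  E_{k,n}(\hat\rho_n/H_{k,n}) = \frac{1}{k}\sum_{i=1}^k e^{r_n L_i}, \qquad
  \frac{1}{1-\hat\rho_n} = \int e^{r_n t}e^{-t}\rmd t + \frac{\hat\rho_n - r_n}{(1-r_n)(1-\hat\rho_n)}.
\]
As $\sqrt{k}(\hat\rho_n - r_n) = r_n\GG_n\iota$, subtraction gives
\begin{equation}
\label{E:exact}
  \sqrt{k}\,\hat\delta_{k,n} = H_{k,n}\,c(\hat\rho_n)\,\GG_n\psi_n, \qquad
  \psi_n(t) = e^{r_n t} - \frac{r_n t}{(1-r_n)(1-\hat\rho_n)}.
\end{equation}
Let $\psi(t) = e^{\rho t} - \rho t/(1-\rho)^2$. For $r \leq 0 \leq t$, the derivative of $re^{rt}$ with respect to $r$ is $(1+rt)e^{rt} \in [-1,1]$. Thus $\|\psi_n' - \psi'\|_\infty = o_p(1)$. Since $\|\alpha_n\|_1 = O_p(1)$, the inequality in \eqref{E:dual} yields $\GG_n(\psi_n - \psi) = o_p(1)$, and so
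\begin{equation}
\label{E:lin}
  \sqrt{k}\,\hat\delta_{k,n} = \gamma\,c(\rho)\,\GG_n\psi + o_p(1).
\end{equation}

\textit{2. The limit law.}
We have $\var\xi = 1$ and $\cov(\xi, e^{\rho\xi}) = \rho/(1-\rho)^2$. Up to an additive constant, $\psi(\xi)$ is therefore the residual in the linear regression of $e^{\rho\xi}$ on $\xi$. It follows that $\cov\{\xi, \psi(\xi)\} = 0$ and
\[
  \cov\{\psi(\xi), e^{\rho\xi}\} = \var\psi(\xi)
  = \frac{1}{1-2\rho} - \frac{1}{(1-\rho)^2} - \frac{\rho^2}{(1-\rho)^4}
  = \frac{1}{(1-\rho)\,c(\rho)}.
\]
Apply Theorem~\ref{T:aux} to $f_1 = \gamma\iota$ and $f_2 = \gamma c(\rho)\psi$. In view of \eqref{E:lin},
\[
  \Bigl( \sqrt{k}(H_{k,n} - \gamma),\ \sqrt{k}\,\hat\delta_{k,n},\ Z_{k,n} \Bigr)
  \dto \left( \frac{\lambda\rho}{1-\rho} + W,\ \lambda + \Delta,\ Z \right),
\]
where $W$, $\Delta$ and $Z$ are independent centered normal variables with variances $\gamma^2$, $\gamma^2 c(\rho)/(1-\rho)$ and $1$. By \eqref{E:gammakn} and $\sqrt{k}\,\delta_n = \lambda + o_p(1)$, the terms in $\lambda$ cancel, and the vector in Theorem~\ref{T:estim} converges weakly to
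\[
  \left( W - \frac{\rho}{1-\rho}\Delta,\ \Delta,\ Z \right).
\]
Here $\var\Delta = \gamma^2(1-2\rho)(1-\rho)^2/\rho^4 = \Sigma_{22}$. The first two components have covariance $-\rho\Sigma_{22}/(1-\rho) = \Sigma_{12}$, and the first has variance $\gamma^2 + \gamma^2(1-2\rho)/\rho^2 = \Sigma_{11}$. \qed

\section{Proof of Theorem~\ref{T:tail}}
\label{A:tail}

Put $y_n = x_n/u_n$ and $w = 1 - q^{-\rho}$. Taking logarithms in \eqref{E:delta} at $u_n$ and at $x_n$ gives
\[
  \gamma^{-1}\log y_n = \log d_n + \log(1 + k^{-1/2}Z_{k,n}) + \log\frac{\gamma + \delta(x_n)}{\gamma + \delta_n}.
\]
As $x_n \to \infty$, the last two terms are $o_p(1)$. Hence $\Pr(y_n > 1) \to 1$, and $y_n^\tau$, $y_n^{\hat\tau_n}$ and, by \eqref{E:UCT}, $\delta(x_n)/\delta_n$ all tend to $q^{-\rho}$ in probability. Since $\delta_n$ and $\hat\delta_n$ are $O_p(k^{-1/2})$, we obtain
\begin{align*}
  \log y_n &= \gamma\log d_n + \gamma k^{-1/2}Z_{k,n} - \delta_n w + o_p(k^{-1/2}), \\
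  \log(\hat p_n/p_n) &= \log d_n - \hat\gamma_n^{-1}(\log y_n + \hat\delta_n w) + o_p(k^{-1/2}).
\end{align*}
Substituting the first line into the second yields
\[
  \sqrt{k}\,\log(\hat p_n/p_n) = \hat\gamma_n^{-1}\Gamma_{k,n}\log d_n - \gamma^{-1}\Delta_{k,n}w - Z_{k,n} + o_p(1).
\]
If $q > 0$, then $\log d_n \to -\log q$; if $q = 0$, then $\log d_n \to \infty$. In both cases of the theorem $\log d_n = o(\sqrt{k})$, so that $\hat p_n/p_n - 1 = \{1 + o_p(1)\}\log(\hat p_n/p_n)$. The two claims now follow from \eqref{E:joint}. \qed

\begin{thebibliography}{9}

\bibitem[Beirlant et~al.(2009)]{BJS09}
Beirlant, J., Joossens, E., Segers, J., 2009. Second-order refined peaks-over-threshold modelling for heavy-tailed distributions. arXiv:0901.1518.

\bibitem[Bingham et~al.(1987)]{BGT}
Bingham, N.~H., Goldie, C.~M., Teugels, J.~L., 1987. Regular Variation. Cambridge University Press, Cambridge.

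\bibitem[Bobbia et~al.(2019)]{BDV19}
Bobbia, B., Dombry, C., Varron, D., 2019. The coupling method in extreme value theory. arXiv:1912.03155.

\bibitem[de~Haan and Resnick(1998)]{dHR98}
de~Haan, L., Resnick, S., 1998. On asymptotic normality of the Hill estimator. Stochastic Models 14, 849--866.

\bibitem[del~Barrio et~al.(1999)]{dBGM99}
del~Barrio, E., Gin\'e, E., Matr\'an, C., 1999. Central limit theorems for the Wasserstein distance between the empirical and the true distributions. The Annals of Probability 27, 1009--1071.

\bibitem[Hill(1975)]{Hill75}
Hill, B.~M., 1975. A simple general approach to inference about the tail of a distribution. The Annals of Statistics 3, 1163--1174.

\bibitem[Reiss(1989)]{Reiss89}
Reiss, R.-D., 1989. Approximate Distributions of Order Statistics. Springer, New York.

\bibitem[Segers(2001)]{Segers01}
Segers, J., 2001. Residual estimators. Journal of Statistical Planning and Inference 98, 15--27.

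\bibitem[Zhou(2026)]{Zhou26}
Zhou, Z., 2026. Selection-valid inference for the tail index under second-order bias without estimating the second-order parameter. arXiv:2612.08077.

\end{thebibliography}

\end{document}
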